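\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oo}{\omega_1}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\col}{\operatorname{col}}

\title[Initially $\oo$-compact $T_5$ spaces]{How normal, and how nearly compact, can a non-compact space of countable tightness be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From $\square_{\oo}$ we construct a c.c.c.\ poset that adds a first countable, locally compact, hereditarily normal and hereditarily separable space which is initially $\oo$-compact but not compact. This solves a problem of Juh\'asz and Soukup. In the opposite direction we prove in ZFC that a countably tight, initially $\omega_4$-compact $T_3$ space is compact if each of its non-empty closed subspaces has a non-empty open metrizable part.
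\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{initially $\kappa$-compact} when every family of at most $\kappa$ closed sets with the finite intersection property has a common point. Equivalently, each infinite set of size at most $\kappa$ has a complete accumulation point. By an observation of Dow and van Douwen, CH makes every countably tight, initially $\oo$-compact $T_3$ space compact, and PFA has the same effect \cite{BDFN}. Rabus \cite{Ra} forced a counterexample, using a $\Delta$-function in the sense of Baumgartner and Shelah \cite{BS}.

The counterexamples have since been improved in several directions. Juh\'asz and Soukup \cite{JS} obtained a normal Fr\'echet--Urysohn one. Koszmider \cite{Ko} obtained a first countable one, and the example of Juh\'asz, Koszmider and Soukup \cite{JKS} is moreover normal and locally compact. Brech and Koszmider \cite{BK} showed that the forcing of \cite{JS} can produce a hereditarily separable space. Dow \cite{Do} found a counterexample compatible with Martin's Axiom.

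The two problems posed in \cite{JS} ask which stronger hypotheses bring back a ZFC theorem. The first asks whether hereditary normality is enough. We show that it is not, even together with first countability, local compactness and hereditary separability.

\begin{theorem}\label{tm:main}
Assume $\square_{\oo}$. Then some c.c.c.\ poset forces that there is a locally compact, $0$-dimensional space $Y$ such that
\begin{enumerate}
\item[(i)] $Y$ is initially $\oo$-compact but not compact;
\item[(ii)] $Y$ is first countable and hereditarily separable;
\item[(iii)] $Y$ and its one-point compactification are hereditarily normal;
\item[(iv)] every closed subset of $Y$ is compact or contains the complement of a $\sigma$-compact set.
\end{enumerate}
\end{theorem}

No assumption on cardinal arithmetic is needed. Property (iv) makes $Y$ an analogue of Ostaszewski's space \cite{Os} with Lindel\"of degree $\omega_2$.

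The second problem of \cite{JS} asks whether initial $\omega_2$-compactness is enough. The argument of Dow and van Douwen shows that initial $2^\omega$-compactness suffices, so the underlying question is whether some bound works regardless of the size of the continuum. Call a space \emph{metrizably scattered} if each of its non-empty closed subspaces has a non-empty, relatively open, metrizable subset. The spaces of \cite{Ra}, \cite{JS} and \cite{BK} are scattered, and our $Y$ is metrizably scattered. For such spaces there is an absolute bound.

\begin{theorem}[ZFC]\label{tm:bound}
Every metrizably scattered, countably tight, initially $\omega_4$-compact $T_3$ space is compact.
\end{theorem}

This is only a partial answer to the second problem. It does not cover $\omega_2$, and we have not been able to remove the first hypothesis.

The proof of Theorem \ref{tm:main} uses no $\Delta$-function. We build a scattered space level by level in a finite support iteration, and each new level splits everything below it into countably many clopen pieces. Thus every bounded part of the space lies in a $\sigma$-compact open set, which is what hereditary normality requires. At levels of cofinality $\oo$ the iterand resembles the uniformization of a ladder system \cite{DS}. The square sequence lets an earlier iterand absorb the conflicts between its conditions. The chain condition is proved in the form of strong properness \cite{Mi}. First countability is then obtained by a resolution in the sense of Fedorchuk \cite{Fe}; the idea of using Cantor sets as fibres for this purpose comes from \cite{JKS}. The proof of Theorem \ref{tm:bound} is modelled on Shelah's club guessing and its use in bounding pcf \cite{Sh}. For related ZFC bounds on long chains see \cite{Sh2,In}.

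We now describe the scattered spaces to be used. Put $D_\beta=\{\beta\}\times\omega$ and $X_\beta=\beta\times\omega$. The points of $D_\beta$ have \emph{level} $\beta$.

\begin{definition}
A \emph{tower} is a sequence of maps $c_\beta:X_\beta\to D_\beta$ $(\beta<\nu)$, each continuous into the discrete set $D_\beta$, where the $X_\beta$ are topologized recursively as follows. For $z\in D_\beta$ the set
\[
H(z)=\{z\}\cup c_\beta^{-1}(z)
\]
is the one-point compactification of $c_\beta^{-1}(z)$, and $X_{\beta+1}$ is the topological sum of these sets. For limit $\beta$, the space $X_\beta$ is the union of its open subspaces $X_\alpha$, $\alpha<\beta$.

The tower is \emph{coherent} if, whenever $\alpha<\beta<\nu$, the map $c_\beta$ is constant on $H(y)$ for all but finitely many $y\in D_\alpha$.
\end{definition}

Write $H[b]=\bigcup_{x\in b}H(x)$. The spaces $X_\beta$ are Hausdorff, scattered and locally compact. The sets $H(z)\setminus H[b]$, with $b\subset X_\beta$ finite, form a base at $z\in D_\beta$. Hence the compact open sets are exactly the members of the ring of sets generated by the $H(x)$, and this remains so in every extension of the universe. Also, $X_\beta$ is $\sigma$-compact whenever $\cf\beta\le\omega$.

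\begin{lemma}\label{lm:almost}
In a coherent tower let $\alpha\le\alpha'<\nu$, and let $d\subset D_{\alpha'}$ be finite. Let $\mathcal Z$ consist of the sets $H(z)$, $z\in D_{\alpha'}\setminus d$, together with a finite partition of $H[d]$ into compact open sets. Then:
\begin{enumerate}
\item[(a)] all but finitely many of the sets $H(y)$, $y\in D_\alpha$, lie in a single member of $\mathcal Z$;
\item[(b)] there is a compact $K_0\subset X_\alpha$ such that, for every $y\in D_\alpha$, the set $H(y)\setminus K_0$ lies in the member of $\mathcal Z$ containing $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x$, almost every $H(y)$ with $y\in D_\alpha$ is contained in or disjoint from $H(x)$. This follows from coherence if the level of $x$ exceeds $\alpha$, and from the compactness of $H(x)$ otherwise. So the same holds with any compact open set in place of $H(x)$. Moreover, almost every $H(y)$ lies in a single $H(z)$ with $z\in D_{\alpha'}$. This gives (a). For each of the finitely many exceptional $y$, the part of $H(y)$ outside the member containing $y$ is a compact subset of $X_\alpha$. This gives (b).
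\end{proof}

\section{The forcing construction}

Fix a $\square_{\oo}$-sequence. Thus for each limit $\beta<\omega_2$ we have a club $C_\beta\subset\beta$ of order type at most $\oo$, and $C_\delta=C_\beta\cap\delta$ whenever $\delta<\beta$ is a limit point of $C_\beta$. Let $B_\beta$ be the set of these limit points, and put $B_\beta=\emptyset$ for non-limit $\beta$. Then $B_\delta=B_\beta\cap\delta$ for $\delta\in B_\beta$. Call a limit ordinal $\beta$ \emph{threaded} if $B_\beta$ is unbounded in $\beta$. For $0<\beta<\omega_2$ let
\[
L_\beta=\begin{cases}
\{\beta-1\}&\text{if $\beta$ is a successor,}\\
B_\beta&\text{if $\beta$ is threaded,}\\
C_\beta\setminus\sup B_\beta&\text{otherwise.}
\end{cases}
\]
For each $\xi<\beta$ the set $L_\beta$ has an element $\ge\xi$. If $\cf\beta=\oo$, then $\beta$ is threaded and $L_\beta$ has order type $\oo$; otherwise $L_\beta$ is countable. If $\beta$ is not threaded and $B_\beta\neq\emptyset$, then $\min L_\beta=\max B_\beta$. Cofinalities are computed in the ground model.

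We define a finite support iteration $\langle P_\beta,\dot Q_\beta:\beta<\omega_2\rangle$ with limit $P$. The poset $P_\beta$ will add a coherent tower $\langle c_\alpha:\alpha<\beta\rangle$ in which each $H(z)$ meets every level below that of $z$. The poset $Q_0$ is trivial. For $\beta>0$ we work in $V^{P_\beta}$. For $\alpha\in L_\beta$ let $\mathcal R(\beta,\alpha)$ be the ring generated by the sets $H(x)$ with the level of $x$ in $L_\beta\cap(\alpha+1)$.

\begin{definition}\label{df:poset}
Consider triples $(\alpha,m,k)$ such that
\begin{enumerate}
\item[(i)] $\alpha\in L_\beta$ and $m<\omega$, with $m=0$ unless $\cf\beta=\oo$;
\item[(ii)] $k:H[d]\to D_\beta\times2^m$ for some finite $d\subset D_\alpha$;
\item[(iii)] $k$ has finite range and its fibres belong to $\mathcal R(\beta,\alpha)$.
\end{enumerate}
We call $\alpha$ the \emph{height} and $H[d]$ the \emph{domain} of the triple. The values of $k$ are \emph{colours} with $m$ \emph{digits}. For $n\le m$, the map $k|n$ is obtained from $k$ by keeping only the first $n$ digits. The non-empty fibres of $k$ are the \emph{coloured cells}, and the sets $H(z)$ with $z\in D_\alpha\setminus d$ are the \emph{blank cells}.

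Put $(\alpha',m',k')\le(\alpha,m,k)$ if $\alpha'\ge\alpha$, $m'\ge m$, $k'|m\supset k$, and every blank cell of $(\alpha,m,k)$ is contained in a blank cell of $(\alpha',m',k')$ or in a fibre of $k'|m$. This relation is transitive.

If $\beta$ is threaded, $Q_\beta$ consists of all the triples. Otherwise it consists of those below $(\min L_\beta,0,\emptyset)$. In both cases we add a formal largest element.
\end{definition}

Giving one colour to an entire blank cell produces an extension. When $\cf\beta=\oo$, so does appending a digit to all colours.

\begin{lemma}\label{lm:dense}
Every condition in $Q_\beta$ has an extension whose height is at least a prescribed $\xi<\beta$ and whose domain contains a prescribed compact set $K\subset X_\beta$.
\end{lemma}

\begin{proof}
Let $(\alpha,m,k)$ be given. Choose $\alpha'\in L_\beta$ with $\alpha'\ge\alpha,\xi$ and $K\subset X_{\alpha'+1}$. By coherence, only finitely many $H(y)$ with $y\in D_\alpha$ fail to lie in a single $H(z)$ with $z\in D_{\alpha'}$. Choose a finite $d'\subset D_{\alpha'}$ such that $H[d']$ contains these sets, $K$ and $\dom k$. Extend $k$ by giving one colour to all of $H[d']\setminus\dom k$.
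\end{proof}

A $Q_\beta$-generic filter therefore yields a continuous map $c_\beta:X_\beta\to D_\beta$. If $\cf\beta=\oo$, the digits also yield a continuous map $f_\beta:X_\beta\to2^\omega$. Write
\[
\col^m_\beta(x)=(c_\beta(x),f_\beta(x)\rest m),
\]
where the second coordinate is empty if $m=0$. The next lemma shows, in particular, that the iteration can be continued.

\begin{lemma}\label{lm:generic}
\begin{enumerate}
\item[(a)] If $(\alpha,m,k)$ is in the generic filter, then $\col^m_\beta$ extends $k$ and is constant on each blank cell of this condition.
\item[(b)] The tower $\langle c_\alpha:\alpha\le\beta\rangle$ is coherent.
\item[(c)] Let $\xi<\beta$, let $K\subset X_\beta$ be compact and let $e\in D_\beta\times2^m$, where $m=0$ unless $\cf\beta=\oo$. Then $\col^m_\beta(x)=e$ for some $x\in D_\xi\setminus K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lm:dense}, each blank cell of $(\alpha,m,k)$ is contained in the domain of some extension belonging to the filter. This gives (a). For (b), given $\alpha<\beta$, take a condition of height at least $\alpha$ in the filter and apply (a) and Lemma \ref{lm:almost}(a) to its cells. For (c), extend a given condition so that it has at least $m$ digits, its height is at least $\xi$, and its domain contains $K$. Then give some blank cell a colour extending $e$. That cell meets $D_\xi$ by the induction hypothesis.
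\end{proof}

The square sequence enters through the following lemma. It implies that a condition has only countably many possible restrictions to a given low compact set.

\begin{lemma}\label{lm:trace}
Let $\gamma$ be threaded, let $\alpha\le\alpha'$ be in $L_\gamma$, and let $y\in D_\alpha$. If $W\in\mathcal R(\gamma,\alpha')$, then $W\cap H(y)\in\mathcal R(\gamma,\alpha)$.
\end{lemma}

\begin{proof}
It suffices to show that $H(z)\cap H(y)\in\mathcal R(\gamma,\alpha)$ whenever $z\in D_\beta$ and $\beta\in L_\gamma$. We use induction on $\beta$. The case $\beta\le\alpha$ is trivial, so let $\alpha<\beta$. Then $\alpha\in B_\beta=L_\gamma\cap\beta$.

Suppose $\beta$ is not threaded, and let $\beta'=\max B_\beta=\min L_\beta$. By Lemma \ref{lm:generic}(a), $c_\beta$ is constant on each $H(w)$ with $w\in D_{\beta'}$. Since $H(y)$ is compact, $H(z)\cap H(y)$ is a finite union of sets $H(w)\cap H(y)$, and the induction hypothesis applies.

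Suppose $\beta$ is threaded. Take a condition in the $Q_\beta$-generic filter whose domain contains $H(y)$. Then $H(z)\cap H(y)$ is the trace on $H(y)$ of a finite union of its coloured cells. These cells are Boolean combinations of sets $H(w)$ with levels in $L_\beta=L_\gamma\cap\beta$, so the induction hypothesis applies again.
\end{proof}

A triple in $Q_\beta$ is described by a finite ground model object, which we call a \emph{code}. The code lists $\alpha$, $m$, $d$, the colours used and, for each colour, a Boolean term for its fibre in symbols $H(x)$ with levels in $L_\beta\cap(\alpha+1)$.

The following amalgamation lemma is the heart of the proof. Its first assertion gives the chain condition. Parts (a) and (b) are needed in Section \ref{sc:fc}.

\begin{lemma}\label{lm:amalg}
Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing the iteration and the square sequence, and let $p\in P$. There are $p^*\le p$ and $r\in P\cap M$ such that every $q\le r$ in $M$ is compatible with $p^*$.

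Suppose in addition that $\gamma\in M\cap\omega_2$ has cofinality $\oo$, that $\delta=\sup(M\cap\gamma)$, and that we are given $z\in X_\gamma\setminus X_\delta$, a finite $b\subset X_\delta$ and $n<\omega$. Then we can also find $m\ge n$, a colour $e=(y,u)\in D_\gamma\times2^m$ and a finite $d\subset X_\delta\cap M$ such that $p^*$ forces $\col^m_\gamma(z)=e$ and $H[b]\subset H[d]$, and the following hold for every $q\le r$ in $M$.
\begin{enumerate}
\item[(a)] If $u\subset v\in2^{<\omega}$, then some common extension of $p^*$ and $q$ forces $v\subset f_\gamma(z)$.
\item[(b)] Suppose $z\in D_\delta$, $x\in X_\gamma\cap M$, and $q$ forces both $x\notin H[d]$ and $\col^m_\gamma(x)=e$. Then some common extension of $p^*$ and $q$ forces $x\in H(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any $\gamma\in M\cap\omega_2$ of cofinality $\oo$, and let $\delta=\sup(M\cap\gamma)$. The set $L_\gamma\cap M$ is the initial segment of $L_\gamma$ of order type $M\cap\oo$. Hence $\delta$ belongs to $L_\gamma$, is threaded, has cofinality $\omega$, and
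\[
L_\delta=L_\gamma\cap\delta\subset M .
\]
In particular $\mathcal R(\delta,\alpha)=\mathcal R(\gamma,\alpha)$ for $\alpha\in L_\delta$. The intervals $[\delta,\gamma)$ obtained from different $\gamma$ are disjoint from each other and from $M$.

Call $\gamma$ \emph{special} if it lies in $M\cap\supp p$ and has cofinality $\oo$. Whenever $\gamma$ is special, $\delta$ denotes $\sup(M\cap\gamma)$. We may assume that the $\gamma$ in the second part of the lemma is special.

\medskip\noindent\emph{Step 1: deciding $p$.}
We treat the coordinates in the support of $p$ from the top down. At $\beta$ we first strengthen $p(\beta)$ and then $p\rest\beta$. This may enlarge the support, but only below $\beta$. The treated coordinates decrease, so the process stops. We arrange the following.
\begin{enumerate}
\item For each $\beta\in\supp p$, the condition $p\rest\beta$ decides a code for $p(\beta)$.
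\item Let $\gamma$ be special. Then $\delta\in\supp p$. For each $\beta\in\supp p\cap(\delta,\gamma]$, the height of $p(\beta)$ is at least $\delta$, and every level in $(\delta,\beta)$ occurring in its code belongs to $\supp p$.
\item Let $\gamma$ be special. There are $\alpha_0\in L_\delta$ and a finite $d_0\subset D_{\alpha_0}$ such that, with $K_0=H[d_0]$, the condition $p\rest\gamma$ forces that
\begin{itemize}
\item for every $w\in D_\delta$, the set $H(w)\setminus K_0$ lies in the cell of $p(\gamma)$ containing $w$;
\item $K_0$ is contained in the domain of $p(\gamma)$, and the traces on $K_0$ of the coloured cells of $p(\gamma)$ are given by specified terms with levels in $L_\delta\cap(\alpha_0+1)$;
\item $p(\delta)$ has height at least $\alpha_0$ and its domain contains $K_0$.
\end{itemize}
\end{enumerate}
For (2) we use Lemma \ref{lm:dense} and add the required coordinates to the support. For (3), when $\gamma$ is treated, we take $K_0$ from Lemma \ref{lm:almost}(b) and enlarge it to the form $H[d_0]$. We then colour the blank cells of $p(\gamma)$ that meet $K_0$, which preserves the first item, and apply Lemma \ref{lm:trace}. The last item is met when $\delta$ is treated.

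For the second part of the lemma we also make sure that $p(\gamma)$ has $m\ge n$ digits, that $z$ is in its domain, that $p\rest\gamma$ decides the colour $e$ of $z$, and that the domain of $p(\delta)$ contains $H[b]$.

\medskip\noindent\emph{Step 2: following points of $D_\delta$ upwards.}
Let $\gamma$ be special and let $I=\supp p\cap(\delta,\gamma)$.

\smallskip\noindent\emph{Claim.} Let $S\subset D_\delta$ be finite. By colouring blank cells at coordinates in $I$ we can extend $p$ so that $p\rest\gamma$ decides, for each $w\in S$, which cell of $p(\gamma)$ contains $w$. If no point of $S$ occurs in the codes of $p$, we can arrange that the points of $S$ lie in distinct blank cells of $p(\gamma)$.

\smallskip
For this proof write $c_\delta(w)=w$ for $w\in S$. We decide the values $c_\beta(w)$ by induction on $\beta\in I$. Suppose this has been done below $\beta$, and let $H(x)$ occur in the code of $p(\beta)$. If the level of $x$ is less than $\delta$, then $w\notin H(x)$. Otherwise the level $\xi$ of $x$ is in $I\cup\{\delta\}$ by (2), and $w\in H(x)$ if and only if $c_\xi(w)=x$. The height $\alpha$ of $p(\beta)$ is also in $I\cup\{\delta\}$. So it is already decided which cell of $p(\beta)$ contains $w$.

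If this cell is coloured, $c_\beta(w)$ is decided. If it is the blank cell $H(c_\alpha(w))$, we colour it with a point of $D_\beta$ that has not occurred anywhere so far, using different points for different cells and arbitrary digits. At the end the same reasoning decides the cell of $p(\gamma)$ containing $w$.

If the points of $S$ do not occur in the original codes, then by induction the points $c_\beta(w)$, $w\in S$, are distinct and do not occur in them either. So the cells met along the way are blank and distinct. This proves the claim. The extensions it provides preserve (1)--(3), and they can be made for all special $\gamma$ simultaneously.

\medskip\noindent\emph{Step 3: the conditions $p^*$ and $r$.}
For special $\gamma$ write $p(\delta)=(\alpha,0,l)$, regard $l$ as a map into $D_\delta$, and let $K=H[d]$ be its domain. Apply the claim to the range of $l$. Then colour those blank cells of $p(\gamma)$ that contain a point of this range. Let $p^*$ be the result of doing this for all special $\gamma$, and write $p^*(\gamma)=(\alpha_1,m,k)$.

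If $x\in K\setminus K_0$, then $x\in H(l(x))\setminus K_0$, so by (3) the points $x$ and $l(x)$ are in the same cell of $p^*(\gamma)$. Hence $p^*\rest\gamma$ forces that $K\subset\dom k$ and that $k(x)=k(l(x))$ on $K\setminus K_0$. Together with (3), this shows that $p^*\rest\gamma$ decides a code for the condition
\[
(\alpha,m,k\rest K)\in Q_\gamma .
\]
All levels in the terms of this code lie in $L_\delta$, so the code belongs to $M$. If $\beta\in M\cap\supp p^*$ is not special, then $L_\beta\subset M$, so the code of $p^*(\beta)$ belongs to $M$ as well.

For $\beta\in M\cap\supp p^*$ let $r(\beta)$ name the object described by the code just specified if that object is in $Q_\beta$, and the largest element otherwise. Then $r\in P\cap M$.

\medskip\noindent\emph{Step 4: the amalgamation.}
Let $q\le r$ be in $M$. Strengthening $q$ inside $M$, from the top down as in Step 1, we may assume that for each special $\gamma$ the condition $q\rest\gamma$ decides a code for
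\[
q(\gamma)=(\alpha^*,m^*,k^*),
\]
with $\alpha^*\ge\alpha$ and $m^*\ge m$. Note that $\alpha^*\in L_\gamma\cap M=L_\delta$. For (a) we also arrange $m^*\ge|v|$, and for (b) that $x\in\dom k^*$.

Let $E$ be the finite set of colours used by $k^*|m$. By the claim there are $p'\le p^*$ and points $w_t\in D_\delta$ $(t\in E)$ lying in distinct blank cells $Z_t$ of $p^*(\gamma)$. Here $p'$ differs from $p^*$ only at coordinates inside the open intervals $(\delta,\gamma)$. For (b) we make one change: we let $w_e=z$ and let $Z_e$ be the coloured cell of $p^*(\gamma)$ with colour $e$. In all cases $w_t\in Z_t$, and
\[
k^+=k\cup\bigcup_{t\in E}(Z_t\times\{t\})
\]
is a function.

Define $s$ as follows.
\begin{itemize}
\item If $\beta\in M$ is not special, $s(\beta)=q(\beta)$.
\item If $\gamma$ is special, $s(\delta)=(\alpha^*,0,l^*)$. Here $l^*$ has the same domain as $k^*$, agrees with $l$ on $K$, and sends $x'\in\dom k^*\setminus K$ to $w_t$, where $t=(k^*|m)(x')$. If this triple is not an extension of $p'(\delta)$ in $Q_\delta$, we let $s(\delta)=p'(\delta)$ instead.
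\item At all other $\beta\notin M$, $s(\beta)=p'(\beta)$.
\item If $\gamma$ is special, $s(\gamma)=(\alpha_1,m^*,k')$. Here $k'$ has the same domain as $k^+$ and agrees with $k^*$ on $\dom k^*$. Elsewhere $k'$ is obtained from $k^+$ by padding each colour, in one fixed way, to $m^*$ digits.
\end{itemize}
We show by induction on $\beta$ that $s\rest\beta$ is a condition extending $p'\rest\beta$ and $q\rest\beta$. At a non-special $\beta\in M\cap\supp p^*$, the condition $s\rest\beta$ forces $q(\beta)\le r(\beta)=p'(\beta)$. So only the step at a special $\gamma$ needs an argument. Work below $s\rest\gamma$. Then $r(\gamma)=(\alpha,m,k\rest K)$ and $q(\gamma)\le r(\gamma)$.

First, $(\alpha^*,0,l^*)$ does extend $p'(\delta)$. Its fibres lie in $\mathcal R(\gamma,\alpha^*)=\mathcal R(\delta,\alpha^*)$. The blank cells of $p'(\delta)$ are those of $r(\gamma)$. Each of them misses $K$ and lies in a blank cell of $q(\gamma)$ or in a fibre of $k^*|m$. So it lies in a blank cell of $(\alpha^*,0,l^*)$ or in a fibre of $l^*$. Thus $s(\delta)=(\alpha^*,0,l^*)$, and $c_\delta\supset l^*$.

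Next, $k^*|m\subset k^+$. On $K$ both maps agree with $k$. If $x'\in\dom k^*\setminus K$ and $(k^*|m)(x')=t$, then $c_\delta(x')=w_t$. By (3) we get $x'\in H(w_t)\setminus K_0\subset Z_t$, so $k^+(x')=t$. It follows that $k'$ is well defined, that $k'|m=k^+$, and that $s(\gamma)\le p'(\gamma)$.

Finally, $s(\gamma)\le q(\gamma)$. We have $k'\supset k^*$. Let $Z$ be a blank cell of $q(\gamma)$. It is also a blank cell of $s(\delta)$, so $Z\subset H(w)$ for some $w\in D_\delta$, by Lemma \ref{lm:generic}(a). As $Z$ misses $K_0$, it lies in one cell of $p^*(\gamma)$. As it also misses $\dom k^*$, it lies in one cell of $s(\gamma)$. This completes the induction.

For (a), note that $z\notin\dom k^*$, and pad the colour $e=(y,u)$ so that its digits extend $v$. For (b), we have $x\in\dom k^*\setminus K$ and $(k^*|m)(x)=e$, so $s$ forces $c_\delta(x)=w_e=z$.
\end{proof}

\begin{corollary}
$P$ satisfies the c.c.c.
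\end{corollary}

\begin{proof}
Let $\mathcal A$ be a maximal antichain, and take $M$ as above with $\mathcal A\in M$. Given $p\in\mathcal A$, let $p^*$ and $r$ be as in Lemma \ref{lm:amalg}. Some $q\le r$ in $M$ extends a member of $\mathcal A\cap M$. That member is compatible with $p$, so it equals $p$. Hence $\mathcal A\subset M$.
\end{proof}

\section{Making the space first countable}\label{sc:fc}

Let $G$ be $P$-generic and work in $V[G]$. Put $X=X_{\omega_2}$, and let $T$ be the set of points whose level has cofinality $\oo$. For $y\in T$ of level $\gamma$, let $g_y:X\setminus\{y\}\to2^\omega$ be equal to $f_\gamma$ on $H(y)\setminus\{y\}$ and constantly $0$ outside $H(y)$. This map is continuous. Define
\[
Y=\{(x,t)\in X\times(2^\omega)^T:\ t(y)=g_y(x)\text{ for all }y\in T\setminus\{x\}\}.
\]
This is a closed subspace of the product. So $Y$ is locally compact and $0$-dimensional, and the projection $\pi:Y\to X$ is perfect and onto. Write $Y_\beta=\pi^{-1}(X_\beta)$ and $Z(y)=\pi^{-1}(H(y))$. Then $Z(y)$ is compact and open, and $Y_\beta$ is $\sigma$-compact whenever $\cf\beta\le\omega$.

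The fibre over a point $x\notin T$ is a singleton, and the sets $\pi^{-1}(U)$, with $U$ a neighbourhood of $x$, form a base at it. For $y\in T$ let $\varphi_y:Z(y)\to2^\omega$ be the map $(x,t)\mapsto t(y)$. It is a homeomorphism on the fibre over $y$, and we use it to identify that fibre with $2^\omega$. Off the fibre it equals $f_\gamma\circ\pi$. The points of the fibre have basic neighbourhoods $\pi^{-1}(U)\cap\varphi_y^{-1}[u]$, where $U$ is a neighbourhood of $y$ and $[u]$ is the set of reals extending $u\in2^{<\omega}$. Lemma \ref{lm:generic}(c) therefore shows that
\begin{equation}\label{eq:dense}
\pi^{-1}(D_\delta)\text{ is dense in }Y\setminus Y_\delta\quad\text{for every }\delta<\omega_2 .
\end{equation}
Each $Y_{\beta+1}\setminus Y_\beta$ is a topological sum of fibres, so $Y$ is metrizably scattered.

\begin{lemma}\label{lm:top}
If $A\subset Y$ is countable and $\overline A$ is not compact, then $\overline A\supset Y\setminus Y_\delta$ for some $\delta<\omega_2$.
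\end{lemma}

\begin{proof}
By the c.c.c.\ there is a successor ordinal $\delta$ with $\pi[A]\subset X_\delta$ and $\pi[A]\in V[G\cap P_\delta]$. No compact subset of $X_\delta$ contains $\pi[A]$. Let $z\in D_\delta$ and let $K\subset X_\delta$ be compact. Any condition in $Q_\delta$ can be extended so that its domain contains $K$. Some blank cell then meets $\pi[A]$, and we can give it the colour $z$. By genericity, $D_\delta\subset\overline{\pi[A]}$. Since $\pi$ is closed and the fibres over $D_\delta$ are singletons, $\pi^{-1}(D_\delta)\subset\overline A$. Now use (\ref{eq:dense}).
\end{proof}

At the levels of cofinality $\oo$ there is a local version of this lemma.

\begin{lemma}\label{lm:local}
Let $y\in T$ have level $\gamma$, and put $Z^-=Z(y)\cap Y_\gamma$.
\begin{enumerate}
\item[(a)] If $N\subset2^\omega$ is nowhere dense, then $Z^-\cap\varphi_y^{-1}(N)\subset Y_\delta$ for some $\delta<\gamma$.
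\item[(b)] Let $A\subset Z^-$, and let $A'\subset2^\omega$ be the trace of $\overline A$ on the fibre over $y$. There are $\delta<\gamma$ and a countable $A_0\subset A$ such that
\[
\bigl(Z^-\cap\varphi_y^{-1}(A')\bigr)\setminus Y_\delta\subset\overline{A_0}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix names for $N$ and $A$, forced to be as stated. Choose $M$ as in Lemma \ref{lm:amalg}, containing these names and $\gamma$, and let $\delta=\sup(M\cap\gamma)$.

(a) Suppose $p$ forces $f_\gamma(z)\in N$ for some $z\in X_\gamma\setminus X_\delta$. Take $p^*$, $r$ and $u$ from Lemma \ref{lm:amalg}. There are $q\le r$ in $M$ and $v\supset u$ such that $q$ forces $[v]\cap N=\emptyset$. This contradicts Lemma \ref{lm:amalg}(a).

(b) Let $A_0$ contain one point of $A$ over each point of $\pi[A]\cap M$. We claim that
\[
\text{if }[u_0]\subset A',\ z\in D_\delta\cap H(y)\text{ and }u_0\subset f_\gamma(z),\text{ then }z\in\overline{\pi[A_0]}.
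\]
Suppose $p$ forces the hypotheses, and also forces that $H(z)\setminus H[b]$ misses $\pi[A]\cap M$, where $b\subset X_\delta$ is finite. Apply Lemma \ref{lm:amalg} with $n=|u_0|$ to get $p^*$, $r$, $m$, $d$ and $e$. Then $e=(y,u)$ with $u\supset u_0$.

The condition $p^*$ forces that $A$ accumulates to the points of $[u]$ in the fibre. So it forces the statement
\[
\text{some }x\in\pi[A]\setminus H[d]\text{ has }\col^m_\gamma(x)=e .
\]
The parameters of this statement are in $M$, so some $q\le r$ in $M$ decides it. Being compatible with $p^*$, this $q$ forces it. Strengthening $q$ in $M$, we may assume that it decides a witness $x\in M$. By Lemma \ref{lm:amalg}(b), a common extension of $p^*$ and $q$ forces $x\in H(z)\setminus H[d]\subset H(z)\setminus H[b]$. This contradiction proves the claim.

Let $[u_0]\subset A'$. The fibres over $D_\delta$ are singletons and $\pi$ is closed, so $\overline{A_0}$ contains every point of the open set $Z^-\cap\varphi_y^{-1}[u_0]$ that lies over $D_\delta$. By (\ref{eq:dense}) it contains every point of this open set outside $Y_\delta$. This takes care of the interior of $A'$. The boundary of $A'$ is nowhere dense, and we dispose of it by increasing $\delta$ and using (a).
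\end{proof}

In both parts of the lemma $\delta$ may be increased, so we may take it to have countable cofinality.

\begin{proof}[Proof of Theorem \ref{tm:main}]
\emph{Initial $\oo$-compactness.} By Lemma \ref{lm:top}, the closure of a countably infinite set is compact or uncountable, so the set has an accumulation point. A set of size $\oo$ lies in a $\sigma$-compact set $Y_{\alpha+1}$. It therefore has uncountably many points in one compact set, and hence a complete accumulation point. The open cover $\{Y_\beta:\beta<\omega_2\}$ has no finite subcover.

\emph{First countability.} By local compactness it suffices to show that points are $G_\delta$ sets. If $y\in D_\beta\setminus T$, the point over $y$ is the only element of $Z(y)\setminus Y_\beta$, and $Y_\beta$ is $\sigma$-compact. Let $y\in T$ and $t\in2^\omega$. By Lemma \ref{lm:local}(a) with $N=\{t\}$, the point $t$ of the fibre over $y$ is the only element of $\varphi_y^{-1}(t)\setminus Y_\delta$, for some $\delta$ of countable cofinality.

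\emph{Hereditary separability.} We show by induction on $\beta$ that $Z(y)$ is hereditarily separable for $y\in D_\beta$. By the induction hypothesis, so is every $\sigma$-compact subset of $Y_\beta$. This settles the case $y\notin T$.

Let $y\in T$. The fibre over $y$ is second countable, so it suffices to consider $A\subset Z(y)\cap Y_\beta$. Let $A'$, $A_0$ and $\delta$ be as in Lemma \ref{lm:local}(b). If $[u]\cap A'=\emptyset$, then the closure of $A\cap\varphi_y^{-1}[u]$ is a compact subset of $Y_\beta$. There are only countably many $u$, so after increasing $\delta<\beta$ we have $A\subset Y_\delta\cup\overline{A_0}$. Thus $A$ is separable.

It follows that each $Y_{\alpha+1}$ is hereditarily separable. Any left separated $\oo$-sequence in $Y$ would lie in some $Y_{\alpha+1}$, so $Y$ is hereditarily separable too. Together with Lemma \ref{lm:top} this gives (iv) in the following form:
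\begin{equation}\label{eq:ost}
\text{each closed set is compact or contains some }Y\setminus Y_\delta .
\end{equation}

\emph{Hereditary normality.} Let $A$ and $B$ be separated sets. Say that they are \emph{split in} an open set $O$ if $A\cap O$ and $B\cap O$ have disjoint neighbourhoods. We use the following observation.
\begin{itemize}
\item[$(*)$] If $O\subset Y$ is open and $\sigma$-compact, and each of its points has a neighbourhood in which $A$ and $B$ are split, then they are split in $O$.
\end{itemize}
Indeed, $O$ is a disjoint union of countably many compact open sets in each of which they are split.

We show by induction on $\beta$ that $Z=Z(y)$ is hereditarily normal for $y\in D_\beta$. Let $A,B\subset Z$ be separated, and let $F$ be the trace of $\overline A\cap\overline B$ on the fibre over $y$. Every point of $Z\setminus F$ has a neighbourhood in which $A$ and $B$ are split. For points of $Y_\beta$ this is the induction hypothesis, and the remaining points have a neighbourhood missing $A$ or $B$. By $(*)$ it is enough to find a $\sigma$-compact open set $O$ with
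\[
A\cup B\subset O\subset Z\setminus F .
\]
If $y\notin T$, then $O=Z\setminus F$ works, since this set is $Z$ or $Z\cap Y_\beta$.

Let $y\in T$. The set $F$ misses $A\cup B$. Hence the interior of $F$ relative to the fibre is contained in the closures of both $A\cap Y_\beta$ and $B\cap Y_\beta$. Apply Lemma \ref{lm:local}(b) to these two sets, and Lemma \ref{lm:local}(a) to the boundary of $F$ in the fibre. We get $\delta<\beta$ of countable cofinality such that
\[
\varphi_y^{-1}(F)\setminus Y_\delta\subset\overline A\cap\overline B .
\]
So this set misses $A\cup B$, and
\[
O=\bigl(Z\setminus\varphi_y^{-1}(F)\bigr)\cup(Z\cap Y_\delta)
\]
is as required. This completes the induction. By $(*)$, every $Y_{\alpha+1}$ is hereditarily normal.

Finally let $A$ and $B$ be separated in $Y\cup\{\infty\}$. If $\infty$ is outside the closure of one of them, that one lies in a compact open subset $W$ of $Y$. They are split in $W$, and the complement of $W$ is open, so they have disjoint neighbourhoods. Otherwise $\infty\notin A\cup B$, and by (\ref{eq:ost}) both closures contain $Y\setminus Y_{\alpha+1}$ for some $\alpha$. Then $A\cup B$ lies in the hereditarily normal open set $Y_{\alpha+1}$.
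\end{proof}

\begin{corollary}
In $V[G]$ the following hold.
\begin{enumerate}
\item[(a)] There is a hereditarily normal, hereditarily separable compact space which is not first countable and contains no non-trivial convergent $\oo$-sequence.
\item[(b)] There is a hereditarily normal, hereditarily separable, initially $\oo$-compact, locally compact scattered space of height $\omega_2$ with countable levels.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) take $Y\cup\{\infty\}$. A point of countable character is not the limit of a non-trivial $\oo$-sequence. By initial $\oo$-compactness, $\infty$ is not the limit of a sequence from $Y$ of length $\omega$ or $\oo$. For (b) take $X$. It is a closed continuous image of $Y$, and by Lemma \ref{lm:generic}(c) its Cantor--Bendixson levels are the sets $D_\beta$.
\end{proof}

\section{A bound in ZFC}

Let $S=\{k<\omega_4:\cf k=\omega_3\}$. We begin with a guessing lemma.

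\begin{lemma}\label{lm:guess}
There is a family $\mathcal A$ of at most $\omega_4$ subsets of $S$, each of order type $\oo$, such that for every regressive function $e$ on $S$ some $A\in\mathcal A$ satisfies $\sup e[A]<\min A$.
\end{lemma}

\begin{proof}
Suppose not. Fix a cofinal family $\mathcal C\subset[\omega_4]^{\oo}$ of size $\omega_4$. We define a pointwise non-decreasing sequence of regressive functions $e_i$ on $S$, for $i\le\omega_2$. Start with $e_0=0$. At limit stages take suprema, which are regressive because the points of $S$ have cofinality $\omega_3$.

Given $e_i$, for $C\in\mathcal C$ and $l<\omega_4$ put
\[
S(i,C,l)=\{k\in C\cap S: e_i(k)\le l<k\}.
\]
Let $\mathcal A_i$ consist of the initial segments of order type $\oo$ of those sets $S(i,C,l)$ that are uncountable. By assumption some regressive function witnesses that $\mathcal A_i$ fails. Every larger regressive function does so too, so we can choose such a function $e_{i+1}\ge e_i$.

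By Fodor's lemma $e_{\omega_2}$ has a constant value $l$ on a stationary set. Thus $S(\omega_2,C,l)$ is uncountable for some $C\in\mathcal C$. The sets $S(i,C,l)$, $i<\omega_2$, form a decreasing sequence of subsets of $C$ with intersection $S(\omega_2,C,l)$. As $|C|=\oo$, they equal this intersection from some $i$ on. The first $\oo$ elements of it form a set $A\in\mathcal A_i$ with $\sup e_{i+1}[A]\le l<\min A$. This contradicts the choice of $e_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:bound}]
Suppose that $X$ satisfies the hypotheses but is not compact. Note that $X$ has no free sequence of length $\oo$. A complete accumulation point of such a sequence would be in the closure of every tail and, by countable tightness, in the closure of an initial segment.

\medskip\noindent\emph{A chain of closed sets.}
Let $\mathcal F$ be a maximal family of closed sets with the finite intersection property, chosen with $\bigcap\mathcal F=\emptyset$. Every closed set outside $\mathcal F$ is disjoint from a member of $\mathcal F$. By initial $\omega_4$-compactness, $\mathcal F$ is therefore closed under intersections of at most $\omega_4$ members.

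Each $F\in\mathcal F$ has a countable subset whose closure is in $\mathcal F$. Otherwise we could recursively choose, for $i<\oo$, a set $F^i\in\mathcal F$ missing $\overline{\{x_j:j<i\}}$ and a point $x_i\in F\cap\bigcap_{j\le i}F^j$. These points would form a free sequence.

Let $\mathcal A$ be as in Lemma \ref{lm:guess}. Take a continuous increasing chain $\langle N_k:k\le\omega_4\rangle$ of elementary submodels of size $\omega_4$ of a large $H(\theta)$ equipped with a well-order, such that
\[
\omega_4\cup\mathcal A\cup\{X,\mathcal F\}\subset N_0
\quad\text{and}\quad
\langle N_j:j\le k\rangle\in N_{k+1}\ \text{ for }k<\omega_4 .
\]
The sets $E_k$ and $\mathcal B_k$ and the points $s_k(x)$ below are chosen least in the well-order.

The sets $F_k=\bigcap(\mathcal F\cap N_k)$ form a decreasing continuous chain in $\mathcal F$. Choose a countable $E_k\subset F_k$ whose closure is in $\mathcal F$. Then $E_k\subset N_{k+1}$ and $F_{k+1}\subset\overline{E_k}$. For $k\in S$, initial $\omega_3$-compactness gives:
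\begin{itemize}
\item[$(\dagger)$] if at most $\oo$ closed sets each miss $F_k$, then there is $l<k$ such that they all miss $F_l$.
\end{itemize}

\medskip\noindent\emph{The sets $F_k$ for $k\in S$.}
Such an $F_k$ satisfies the c.c.c. Otherwise, by regularity, there are open sets $G_i$ $(i<\oo)$ meeting $F_k$ whose closures have pairwise disjoint traces on $F_k$. By $(\dagger)$ the traces on some $F_l$ with $l<k$ are pairwise disjoint as well. But each $G_i$ meets the countable set $E_l\subset F_l$, a contradiction.

A closed metrizable subset of $X$ is countably compact, hence compact and second countable. Since $X$ is regular and metrizably scattered, the relatively open second countable subsets of $F_k$ form a $\pi$-base for $F_k$. By the c.c.c., $F_k$ has a dense, relatively open, second countable subset $O_k$. By regularity we can choose a countable family $\mathcal B_k$ of open subsets of $X$ such that
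\begin{itemize}
\item $\overline B\cap F_k\subset O_k$ for every $B\in\mathcal B_k$, so that $\overline B\cap F_k$ is compact;
\item if $w\in O_k$ and $G\ni w$ is open, then $w\in B$ and $\overline B\cap F_k\subset G$ for some $B\in\mathcal B_k$.
\end{itemize}
For $x\in X$ choose a point
\[
s_k(x)\in F_k\cap\bigcap\{\overline B:x\in B\in\mathcal B_k\},
\]
provided this set is non-empty.

\medskip\noindent\emph{A regressive function.}
Take a point of $F_{\omega_4}$ and a set $F\in\mathcal F$ not containing it. Choose open neighbourhoods $G_0$ and $G$ of this point with $\overline{G_0}\subset G$ and $\overline G\cap F=\emptyset$.

Let $k\in S$. For $B\in\mathcal B_k$, cover the compact set $\overline B\cap\overline{G_0}\cap F_k$ by finitely many $B'\in\mathcal B_k$ with $\overline{B'}\cap F_k\subset G$, and let $W_B$ be their union. The closed set $(\overline B\cap\overline{G_0})\setminus W_B$ misses $F_k$. By $(\dagger)$ there is $e(k)<k$ such that $F_{e(k)}$ misses
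\begin{itemize}
\item all the sets $(\overline B\cap\overline{G_0})\setminus W_B$, and
\item every finite intersection of closures of members of $\mathcal B_k$ that misses $F_k$.
\end{itemize}
By the second item and countable compactness, $s_k(x)$ is defined for every $x\in F_{e(k)}$. By the first item,
\begin{equation}\label{eq:line}
x\in F_{e(k)}\cap G_0\cap\bigcup\mathcal B_k
\quad\text{implies}\quad
s_k(x)\in F_k\cap G .
\end{equation}

\medskip\noindent\emph{The contradiction.}
Choose $A\in\mathcal A$ with $l=\sup e[A]<\min A$. For each $k\in A$ the open set $G_0\cap\bigcup\mathcal B_k$ meets $F_k$, because $O_k$ is dense in $F_k$. Hence it meets $E_l$. So there is $x\in E_l\cap G_0$ for which
\[
A^*=\Bigl\{k\in A:x\in\bigcup\mathcal B_k\Bigr\}
\]
has order type $\oo$. By (\ref{eq:line}), $y_k=s_k(x)\in F_k\cap G$ for all $k\in A^*$.

Fix $k\in A^*$, and let $R_k=\{y_j:j\in A^*,\ j\le k\}$. This set is definable from $X$, $\mathcal F$, $A$, $x$ and $\langle N_j:j\le k\rangle$, with no reference to $G$ or $e$. So $R_k\in N_{k+1}$. Its closure misses $F$ and therefore is not in $\mathcal F$. By elementarity $\overline{R_k}$ misses a member of $\mathcal F\cap N_{k+1}$, and so
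\[
\overline{R_k}\cap F_{k+1}=\emptyset .
\]

Let $w$ be a point lying in the closure of every tail of $\langle y_k:k\in A^*\rangle$. Such a point exists by initial $\oo$-compactness, and $w\in F_{k+1}$ for all $k\in A^*$. By countable tightness, $w\in\overline{R_k}$ for some $k\in A^*$. This is a contradiction.
\end{proof}

Metrizability was used only to produce the families $\mathcal B_k$, and through them the maps $s_k$, independently of $G$. We close with the two questions that this leaves.

\begin{problem}
Is there $n<\omega$ such that ZFC proves that every countably tight, initially $\omega_n$-compact $T_3$ space is compact? What if the space is first countable or hereditarily normal?
\end{problem}

\begin{problem}
Can $\omega_4$ be replaced by $\omega_3$ in Theorem \ref{tm:bound}?
\end{problem}

\end{document}
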